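\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{proof}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\STR}{\texttt{STR}}
\newcommand{\STA}{\texttt{STA}}
\newcommand{\DLAL}{\texttt{DLAL}}
\newcommand{\FPTIME}{\texttt{FPTIME}}
\newcommand{\lin}{\multimap}
\newcommand{\FV}{\mathtt{FV}}
\newcommand{\dom}{\mathtt{dom}}
\newcommand{\D}{\mathtt{d}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\sz}{\mathtt{s}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\WI}{\mathbf{WI}}
\newcommand{\Sym}{\mathbf{Sym}}
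\newcommand{\Tape}{\mathbf{Tape}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Step}{\mathtt{Step}}
\newcommand{\Init}{\mathtt{Init}}
\newcommand{\Out}{\mathtt{Out}}
\newcommand{\Comp}{\mathtt{Comp}}
\newcommand{\It}{\mathtt{It}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\bin}{\mathrm{bin}}

\begin{document}

\title{A short proof that stratified types characterize\\
strong normalization and FPTIME}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Type systems derived from the light logics certify polynomial running times for
$\lambda$-terms. Among them, the system \STR\ of De Benedetti and Ronchi Della
Rocca represents exactly the polynomial time functions, and yet it types all, and
only, the strongly normalizing terms.\\
We give a short, self-contained proof of this theorem, which uses no substitution
lemma for derivations, no subject reduction and no subject expansion. Types are
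read as numerical functions on terms, so that a single induction on derivations
bounds both the length of reductions and the size of reducts. Strongly normalizing
terms are typed by an induction on closures. Polynomial time is reached by
iterating one left-to-right pass over a tape, without appeal to the completeness
of another system.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A type derivation can certify that a program runs within given resources. For pure
$\lambda$-calculus and polynomial time, two well-known systems do so: \DLAL, by
Baillot and Terui \cite{BT}, and \STA, by Gaboardi and Ronchi Della Rocca
\cite{GR}, which comes from Lafont's Soft Linear Logic \cite{Lafont}. Each leaves
some strongly normalizing terms untyped. De Benedetti and Ronchi Della Rocca
\cite{DR} removed this limitation by replacing the modality of \STA\ with
\emph{stratification}, an intersection \cite{CD} which is idempotent and
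commutative but not associative. Their main result on the resulting system \STR\
has two parts:
\begin{itemize}
\item the typable terms are exactly the strongly normalizing ones, and a
derivation of degree $d$ for $M$ bounds by $|M|^{d+1}$ the length of every
reduction from $M$ and the size of every reduct;
\item the functions represented by typed programs are exactly those in \FPTIME.
\end{itemize}
Their proof, the only one we know of, follows $\beta$-reduction forwards and
backwards on derivations. This is laborious, because a contraction renames the
subject and a stratification types it several times over. For polynomial
completeness, they rely on the corresponding theorem for \STA.

Here we prove both parts without rewriting derivations. For the bound, we interpret
a type as a function from terms to $\Nat\cup\{\infty\}$; stratification is then a
maximum followed by a multiplication, and the rules for contraction and
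stratification each become a one-line inequality. For the converse, we keep
substitutions suspended in closures, so that a derivation only ever has to be
extended at its root. The derived rules that do this also type a direct simulation
of Turing machines. The underlying methods are quantitative reducibility
\cite{DH,Brunel} and the typing of machine closures \cite{deCarvalho}; our debts
are detailed in the conclusion. Apart from K\"onig's lemma, the Church--Rosser
theorem and routine facts on Turing machines, we assume nothing.

Section~\ref{sec:STR} recalls the system and gives the derived rules.
Section~\ref{sec:sn} treats strong normalization and Section~\ref{sec:poly}
polynomial time. Section~\ref{sec:compare} compares the proof with the original
one, and Section~\ref{sec:concl} relates it to earlier work.

\section{The \STR\ type assignment system}\label{sec:STR}

We recall the system of \cite{DR}, and derive the rules that we shall use to build
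typings.

\begin{definition}\
\begin{enumerate}[(1)]
\item The set $\Lambda$ of \emph{terms} is given by $M::=x\mid\lambda x.M\mid MM$,
up to renaming of bound variables. The \emph{size} is $|x|=1$,
$|\lambda x.M|=|M|+1$, $|MN|=|M|+|N|+1$. We write $\to$ for one step of
$\beta$-reduction at any position, $\to^m$ for $m$ steps, and $M\theta$ for the
simultaneous capture-free substitution of $\theta(x)$ for each $x\in\FV(M)$.
\item \emph{Linear types} $A,B,C$ and \emph{types} $\sigma,\tau$ are given by
\[
A::=a\mid\sigma\lin A\mid\forall a.A\qquad\qquad
\sigma::=A\mid\{\sigma_1,\dots,\sigma_n\}\quad(n\ge1).
\]
Braces denote sets: order and repetitions are ignored, but nesting is not. We write
$\{\sigma\}^k$ for $\sigma$ inside $k$ pairs of braces. The set of \emph{linear
components} $\overline\sigma$ consists of $A$ alone if $\sigma=A$, and is
$\overline{\sigma_1}\cup\dots\cup\overline{\sigma_n}$ if
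$\sigma=\{\sigma_1,\dots,\sigma_n\}$.
\item A \emph{context} is a finite map from variables to types. The notation
$\Gamma,\Delta$ presupposes disjoint domains. If $\Gamma_1,\dots,\Gamma_n$ have the
same domain, $\{\Gamma_1,\dots,\Gamma_n\}$ maps each $x$ in it to
$\{\Gamma_1(x),\dots,\Gamma_n(x)\}$.
\item The rules of \STR\ are in Table~\ref{tab:STR}, and
$\Pi\triangleright\Gamma\vdash M:\sigma$ names a derivation. Its \emph{degree}
$\D(\Pi)$ is the largest number of rules $(st)$ on a branch. Its \emph{rank}
$\rk(\Pi)$ is the least $r\ge1$ such that, in each rule $(m)$ of $\Pi$, at most $r$
of $x_1,\dots,x_n$ are free in the subject of the premise.
\end{enumerate}
\end{definition}

\begin{table}
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\small
\[
\infer[(Ax)]{x:A\vdash x:A}{}
\qquad
\infer[(w)]{\Gamma,x:A\vdash M:\sigma}{\Gamma\vdash M:\sigma}
\]
\[
\infer[(\lin I)]{\Gamma\vdash\lambda x.M:\sigma\lin B}{\Gamma,x:\sigma\vdash M:B}
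\qquad
\infer[(\lin E)]{\Gamma,\Delta\vdash MN:B}
{\Gamma\vdash M:\sigma\lin B & \Delta\vdash N:\sigma}
\]
\[
\infer[(m)]{\Gamma,x:\{\sigma_1,\dots,\sigma_n\}\vdash M[x/x_1,\dots,x/x_n]:\tau}
{\Gamma,x_1:\sigma_1,\dots,x_n:\sigma_n\vdash M:\tau}
\]
\[
\infer[(st)]{\{\Gamma_1,\dots,\Gamma_n\}\vdash M:\{\sigma_1,\dots,\sigma_n\}}
{(\Gamma_i\vdash M:\sigma_i)_{1\le i\le n} & \dom(\Gamma_1)=\dots=\dom(\Gamma_n)}
\]
\[
\infer[(\forall I)]{\Gamma\vdash M:\forall a.A}
{\Gamma\vdash M:A & a\text{ not free in }\Gamma}
\qquad
\infer[(\forall E)]{\Gamma\vdash M:B[A/a]}{\Gamma\vdash M:\forall a.B}
\]
\end{minipage}}
\caption{The rules of \STR.}\label{tab:STR}
\end{table}

Our proofs hold whether or not the $\sigma_i$ in rule $(st)$ are required to be
distinct. Three facts are immediate from the rules. First, if
$\Pi\triangleright\Gamma\vdash M:\sigma$ then $\FV(M)\subseteq\dom(\Gamma)$. Second,
$\rk(\Pi)\le|M|$, since no rule makes the subject smaller. Third, derivations are
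invariant under bijective renaming of variables; in particular, rule $(m)$ with
$n=1$ turns an assumption $x:\sigma$ into $x:\{\sigma\}$.

When building a typing, we need not keep track of the braces in the context. The
next definition hides them.

\begin{definition}
For a set $S$ of linear types, let $S^{(0)}=S$, and let $S^{(k+1)}$ consist of the
types $\{\sigma_1,\dots,\sigma_n\}$ with all $\sigma_i\in S^{(k)}$. Let $\rho$ map
variables to sets of linear types. We write $\rho\Vdash M:\sigma$ if, for some $k$,
there is a derivation of $\Gamma\vdash M:\sigma$ with $\dom(\Gamma)=\FV(M)$ and
$\Gamma(x)\in\rho(x)^{(k)}$ for all $x\in\FV(M)$. We call it a \emph{witness of level
$k$}.
\end{definition}

Only the values of $\rho$ on $\FV(M)$ matter, and for closed $M$ the relation just
says $\vdash M:\sigma$. If $A$ is the only element of $S$, then $\{A\}^k$ is the
only element of $S^{(k)}$.

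\begin{lemma}[Derived rules]\label{lem:rules}\
\begin{enumerate}[(i)]
\item If $A\in\rho(x)$, then $\rho\Vdash x:A$.
\item If $\rho\Vdash M:\sigma\lin B$, and $\rho\Vdash N:A$ for all
$A\in\overline\sigma$, then $\rho\Vdash MN:B$.
\item If $S\ne\emptyset$ and $\rho[x\mapsto S]\Vdash M:B$, then
$\rho\Vdash\lambda x.M:\sigma\lin B$ for some $k\ge1$ and some $\sigma\in S^{(k)}$.
\item Rule $(\forall E)$ holds for $\Vdash$. So does $(\forall I)$, if $a$ is not
free in the types of $\rho(x)$ for $x\in\FV(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (i) and (iv) are rules of the system. The level of a witness can be raised by
one, by applying $(m)$ with $n=1$ to each variable. Hence finitely many witnesses
can be brought to a common level $k\ge1$.

(ii) We first get $\rho\Vdash N:\sigma$, by induction on $\sigma$: if
$\sigma=\{\sigma_1,\dots,\sigma_n\}$, apply $(st)$ to witnesses of
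$\rho\Vdash N:\sigma_i$ of a common level. Now take witnesses for $M$ and $N$ of a
common level $k$, give fresh names to the free variables of $N$, and apply
$(\lin E)$. For each $x\in\FV(MN)$, merge its one or two copies into $x$ by $(m)$.
The result is a witness of level $k+1$.

(iii) Take a witness of level at least $1$. If $x\notin\FV(M)$, choose $A\in S$ and
add $x:\{A\}$ by $(w)$ and $(m)$. Then apply $(\lin I)$.
\end{proof}

\section{Strong normalization}\label{sec:sn}

This section proves the first part of the result.

\begin{theorem}\label{th:sn}
A term is typable in \STR\ if and only if it is strongly normalizing.
\end{theorem}

The two implications are Theorems~\ref{th:bound} and~\ref{th:typable}. Both rest on
the same measure. Put $\sz(M)=|M|-1$, so that
\[
\sz(x)=0,\qquad\sz(\lambda x.M)=\sz(M)+1,\qquad\sz(MN)=\sz(M)+\sz(N)+2,
\]
and define
\[
\nrm M=\sup\{\,m+\sz(M')\mid M\to^m M'\,\}\in\Nat\cup\{\infty\}.
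\]

\begin{property}\label{prop:norm}
$\nrm M$ is finite if and only if $M$ is strongly normalizing. In that case
$\nrm N<\nrm M$ whenever $M\to N$ or $N$ is a proper subterm of $M$.
\end{property}

\begin{proof}
The first claim is K\"onig's lemma. For the second, a reduction from $N$ yields one
from $M$ that is longer, or has the same length and a larger final term.
\end{proof}

\subsection{Typability vs.\ strong normalization}

We replace the reducibility statement ``$M$ belongs to the type'' by a number, the
cost of $M$ at that type.

\begin{definition}\label{def:cost}
A \emph{cost} is a function $X:\Lambda\to\Nat\cup\{\infty\}$ such that
\begin{enumerate}[(C1)]
\item $X(x)=0$ for every variable $x$, and $\sz(M)\le X(M)$ for every $M$;
\item $M\to M'$ implies $X(M')+1\le X(M)$.
\end{enumerate}
It is a \emph{candidate} if moreover
\begin{enumerate}[(C1)]\setcounter{enumi}{2}
\item if $M$ is not an abstraction, $\sz(M)\le w$, and $X(M')+1\le w$ whenever
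$M\to M'$, then $X(M)\le w$.
\end{enumerate}
For a cost $X$ and a candidate $Y$, let $(X\lin Y)(M)$ be the least
$w\in\Nat\cup\{\infty\}$ such that every reduction $M\to^mM'$ satisfies
\begin{enumerate}[(a)]
\item $m+\sz(M')\le w$;
\item if $M'\equiv\lambda x.P$, then $m+Y(P[N/x])\le w+X(N)$ for every term $N$.
\end{enumerate}
\end{definition}

The function $\nrm\cdot$ is a candidate. By (C1) and (C2), every cost satisfies
$\nrm M\le X(M)$.

\begin{lemma}\label{lem:arrow}
Let $X$ be a cost, $Y$ a candidate and $Z=X\lin Y$.
\begin{enumerate}[(i)]
\item $Z$ is a candidate.
\item $Y(MN)\le Z(M)+X(N)+2$.
\item If $Y(P[N/x])\le w+X(N)$ for every $N$, then $Z(\lambda x.P)\le w+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The empty reduction gives $\sz(M)\le Z(M)$, and a variable has no other
reduction; this is (C1). For finite $w$, conditions (a) and (b) hold for the
nonempty reductions from $M$ exactly when they hold, with $w-1$ in place of $w$,
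for all reductions from the one-step reducts of $M$. This gives (C2). It also gives
(C3), since for a term that is not an abstraction the empty reduction only requires
$\sz(M)\le w$.

(ii) We may assume that $w=Z(M)+X(N)+2$ is finite, and argue by induction on $w$,
applying (C3) for $Y$ to $MN$. By (C1), $\sz(MN)\le w$. At a reduct $M'N$ or $MN'$,
the value of $Y$ is at most $w-1$, by (C2) and the induction hypothesis. The only
other possible reduct is $P[N/x]$, when $M\equiv\lambda x.P$. There the value is at
most $w-2$, by (b) with $m=0$.

(iii) A reduction from $\lambda x.P$ ends in some $\lambda x.P'$ with $P\to^mP'$.
Then $P[N/x]\to^mP'[N/x]$, so by (C2)
\[
m+Y(P'[N/x])\le Y(P[N/x])\le w+X(N).
\]
This gives (b). Taking $N\equiv x$ yields $m+\sz(P')\le w$, which gives (a) for
$w+1$.
\end{proof}

\begin{definition}
Fix an integer $r\ge1$. For a map $\xi$ from type variables to candidates, put
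\[
\begin{array}{l@{\qquad}l}
\sem a_\xi=\xi(a), &
\sem{\sigma\lin A}_\xi=\sem\sigma_\xi\lin\sem A_\xi,\\[1ex]
\sem{\forall a.A}_\xi=\sup_Y\sem A_{\xi[a\mapsto Y]}, &
\sem{\{\sigma_1,\dots,\sigma_n\}}_\xi=r\cdot\max_i\sem{\sigma_i}_\xi,
\end{array}
\]
where $Y$ ranges over all candidates, and suprema, maxima and multiples are taken
pointwise.
\end{definition}

Each of (C1)--(C3) is preserved by nonempty suprema, and (C1), (C2) are preserved
by multiplication by $r$. With Lemma~\ref{lem:arrow}(i), this shows that
$\sem\sigma_\xi$ is always a cost and that $\sem A_\xi$ is a candidate for linear
$A$. By induction on $\sigma$ we also have
$\sem{\sigma[A/a]}_\xi=\sem\sigma_{\xi[a\mapsto\sem A_\xi]}$. Components that become
equal under the substitution do no harm, since a maximum ignores repetitions.

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $\Pi\triangleright\Gamma\vdash M:\sigma$ and $r\ge\rk(\Pi)$. For every $\xi$ and
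every substitution $\theta$,
\[
\sem\sigma_\xi(M\theta)\;\le\;r^{\D(\Pi)}\,\sz(M)
+\sum_{y\in\FV(M)}\sem{\Gamma(y)}_\xi(\theta(y)).
\]
\end{lemma}

\begin{proof}
By induction on $\Pi$. We write $d=\D(\Pi)$ and omit $\xi$ where it does not vary.

\emph{Rules $(Ax)$ and $(w)$.} In the first case the two sides are equal. In the
second, neither side changes.

\emph{Rule $(\lin I)$}, with premise $\Gamma,x:\tau\vdash P:B$. For fresh $z$ we have
$M\theta\equiv\lambda z.P'$, where $P'[N/z]\equiv P\,\theta[x\mapsto N]$ for all $N$.
The induction hypothesis for $\theta[x\mapsto N]$ gives
\[
\sem B(P'[N/z])\le w+\sem\tau(N),\qquad
w=r^d\,\sz(P)+\sum_{y\in\FV(M)}\sem{\Gamma(y)}(\theta(y)).
\]
By Lemma~\ref{lem:arrow}(iii), $\sem{\tau\lin B}(M\theta)\le w+1$. This suffices, as
$\sz(M)=\sz(P)+1$.

\emph{Rule $(\lin E)$}, with $M\equiv PQ$. Add the two induction hypotheses and use
Lemma~\ref{lem:arrow}(ii). The sets $\FV(P)$ and $\FV(Q)$ are disjoint, and
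$\sz(M)=\sz(P)+\sz(Q)+2$.

\emph{Rule $(m)$}, with $M\equiv P[x/x_1,\dots,x/x_n]$ and
$\Gamma(x)=\{\tau_1,\dots,\tau_n\}$. Use the induction hypothesis for the
substitution that sends each $x_i$ to $\theta(x)$ and otherwise agrees with
$\theta$. It sends $P$ to $M\theta$, and $\sz(P)=\sz(M)$. If no $x_i$ is free in $P$,
we are done. Otherwise $x\in\FV(M)$, and since at most $r$ of the $x_i$ are free in
$P$,
\[
\sum_{x_i\in\FV(P)}\sem{\tau_i}(\theta(x))
\le r\cdot\max_i\sem{\tau_i}(\theta(x))=\sem{\Gamma(x)}(\theta(x)).
\]

\emph{Rule $(st)$.} Each premise $\Gamma_i\vdash M:\sigma_i$ has degree at most
$d-1$, and $r\cdot\sem{\Gamma_i(y)}\le\sem{\Gamma(y)}$. Multiply its induction
hypothesis by $r$, and take the maximum over $i$.

\emph{Rule $(\forall I)$.} The right-hand side does not depend on $\xi(a)$, so we may
take the supremum over $\xi(a)$ on the left.

\emph{Rule $(\forall E)$.} Since $\sem A_\xi$ is a candidate,
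$\sem{B[A/a]}_\xi\le\sem{\forall a.B}_\xi$.
\end{proof}

\begin{theorem}\label{th:bound}
If $\Pi\triangleright\Gamma\vdash M:\sigma$ and $M\to^mM'$, then
\[
m+|M'|\le|M|^{\D(\Pi)+1}.
\]
In particular, $M$ is strongly normalizing.
\end{theorem}

\begin{proof}
Take $r=|M|$, any $\xi$, and the identity substitution. Variables have cost $0$, so
Lemma~\ref{lem:adequacy} gives
\[
m+|M'|-1\le\nrm M\le\sem\sigma_\xi(M)\le|M|^{\D(\Pi)}(|M|-1)
\le|M|^{\D(\Pi)+1}-1.\qedhere
\]
\end{proof}

\subsection{Strong normalization vs.\ typability}

To go from a typing of $M[N/x]$ to one of $(\lambda x.M)N$, one has to separate $M$
from $N$ inside a derivation. We avoid this by keeping them apart from the start.

\begin{definition}
A \emph{closure} is, inductively, a variable $y$ or a pair $\langle M,e\rangle$, where
$e$ is a finite map from variables to closures and $\FV(M)\subseteq\dom(e)$. A
closure $c$ has a term $c^\circ$, a set of linear types $T(c)$ and a size $\#c$.
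\begin{itemize}
\item For a variable, $y^\circ\equiv y$, $T(y)$ is the set of all linear types, and
$\#y=0$.
\item For $c=\langle M,e\rangle$, let $\theta(x)\equiv e(x)^\circ$ and
$\rho(x)=T(e(x))$ for $x\in\dom(e)$. Then
\[
c^\circ\equiv M\theta,\qquad T(c)=\{A\mid\rho\Vdash M:A\},\qquad
\#c=|M|+\sum_{x\in\dom(e)}\#e(x).
\]
\end{itemize}
For sets $S,S'$ of linear types, $S\cdot S'$ is the set of those $B$ such that
$\sigma\lin B\in S$ for some $\sigma$ with $\overline\sigma\subseteq S'$. This
operation is monotone in both arguments, and we associate it to the left.
\end{definition}

In this notation, points (i)--(iii) of Lemma~\ref{lem:rules} give
\begin{align}
T(e(x))&\subseteq T\langle x,e\rangle,\label{eq:var}\\
T\langle M,e\rangle\cdot T\langle N,e\rangle&\subseteq T\langle MN,e\rangle,
\label{eq:app}\\
T\langle M,e[x\mapsto c]\rangle&\subseteq T\langle\lambda x.M,e\rangle\cdot T(c)
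\qquad\text{if }T(c)\ne\emptyset.\label{eq:abs}
\end{align}

\begin{lemma}\label{lem:closures}
Let $c_0,\dots,c_n$ be closures, with $n\ge0$. If
$U\equiv c_0^\circ c_1^\circ\cdots c_n^\circ$ is strongly normalizing, then
$T(c_0)\cdot T(c_1)\cdots T(c_n)\ne\emptyset$.
\end{lemma}

\begin{proof}
By lexicographic induction on $(\nrm U,\#c_0)$, using Property~\ref{prop:norm}. For
$i\ge1$ the term $c_i^\circ$ is a proper subterm of $U$, so by induction $T(c_i)$
contains some $A_i$. We distinguish the forms of $c_0$.

If $c_0$ is a variable, then $T(c_0)$ contains $A_1\lin\cdots\lin A_n\lin a$, so the
product contains $a$.

If $c_0=\langle x,e\rangle$, replace it by $e(x)$. If $c_0=\langle MN,e\rangle$,
replace it by the two closures $\langle M,e\rangle,\langle N,e\rangle$. In both cases
$U$ is unchanged and the first closure is smaller. The induction hypothesis and
\eqref{eq:var} or \eqref{eq:app} conclude.

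If $c_0=\langle\lambda x.M,e\rangle$ and $n\ge1$, put
$c=\langle M,e[x\mapsto c_1]\rangle$. Then $U\to c^\circ c_2^\circ\cdots c_n^\circ$, so
by induction $T(c)\cdot T(c_2)\cdots T(c_n)\ne\emptyset$. As $T(c_1)\ne\emptyset$,
\eqref{eq:abs} gives $T(c)\subseteq T(c_0)\cdot T(c_1)$, which concludes.

If $c_0=\langle\lambda x.M,e\rangle$ and $n=0$, put $c=\langle M,e[x\mapsto y]\rangle$
with $y$ fresh. Then $U\equiv\lambda y.c^\circ$, so by induction $T(c)\ne\emptyset$.
By \eqref{eq:abs}, $T(c_0)\cdot T(y)$ is nonempty, and hence so is $T(c_0)$.
\end{proof}

\begin{theorem}\label{th:typable}
Every strongly normalizing term is typable in \STR.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:closures} with $n=0$ to $\langle M,e\rangle$, where $e(x)=x$ for
$x\in\FV(M)$. The term of this closure is $M$.
\end{proof}

\section{Polynomial characterization}\label{sec:poly}

We now prove the second part of the result, for the notion of representation of
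\cite{DR}. Let $\bin(n)=i_1\dots i_m$ be the binary notation of $n$, with $\bin(0)$
empty. Numerals and their types are
\[
\num n\equiv\lambda s_0s_1z.\,s_{i_1}(\cdots(s_{i_m}z)\cdots),\qquad
\WI_{h,k}=\forall a.\{a\lin a\}^h\lin\{a\lin a\}^k\lin a\lin a,
\]
where $h,k\ge1$. The class \FPTIME\ consists of the functions $\Nat^p\to\Nat$
computable in time polynomial in the length of the binary input.

\begin{definition}\label{def:rep}
A closed normal term $M\equiv\lambda w_1\dots w_p.P$ \emph{represents}
$\phi:\Nat^p\to\Nat$ if
\begin{itemize}
\item $M\,\num{n_1}\cdots\num{n_p}=_\beta\num{\phi(n_1,\dots,n_p)}$ for all
$n_1,\dots,n_p$;
\item $\vdash M:\sigma_1\lin\cdots\lin\sigma_p\lin\WI_{h,k}$ for some $h,k$ and some
$\sigma_1,\dots,\sigma_p$ whose linear components all have the form $\WI_{h',k'}$.
\end{itemize}
\end{definition}

\subsection{From Turing machines to \STR}

Fix an ordered finite alphabet $\Sigma$ containing a blank $\square$. For a family of
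terms indexed by $\Sigma$, we write $M(P_\alpha)_\alpha$ for $M$ applied to all of
them in order. A letter $\alpha$ is coded by the projection $\code\alpha$ with
$\code\alpha(P_\gamma)_\gamma\to^*P_\alpha$. It has the type
$\Sym=\forall a.\,a\lin\cdots\lin a\lin a$, with $|\Sigma|$ arguments. For words, we
put
\begin{gather*}
[\alpha_1\dots\alpha_m]\equiv
\lambda cz.\,c\code{\alpha_1}(\cdots(c\code{\alpha_m}z)\cdots),\\
\FF(A)=\Sym\lin A\lin A,\qquad\Tape_k=\forall a.\{\FF(a)\}^k\lin a\lin a.
\end{gather*}
One pass over a word, remembering the last two letters read, can be performed
without changing its type.

\begin{lemma}\label{lem:step}
For every $\delta:\Sigma^3\to\Sigma$ there is a closed normal term $\Step$ such that
$\vdash\Step:\Tape_k\lin\Tape_k$ for all $k$, and
\[
\Step\,[\alpha_1\dots\alpha_m]\to^*[\gamma_1\dots\gamma_m],\qquad
\gamma_i=\delta(\alpha_{i-2},\alpha_{i-1},\alpha_i),\quad
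\alpha_{-1}=\alpha_0=\square.
\]
\end{lemma}

\begin{proof}
Let $K=\Sym\lin\Sym\lin a$ and $C=\FF(a)\lin K\lin a$. Define
\[
\begin{array}{r@{\;\equiv\;}l@{\qquad}l}
D_{\alpha\alpha'\alpha''} &
\lambda cq.\,c\,\code{\delta(\alpha,\alpha',\alpha'')}\,
(q\code{\alpha'}\code{\alpha''}) & :C,\\[.5ex]
G_{\alpha''} &
\lambda v.\,v\,\big(\lambda v'.\,v'\,(D_{\alpha\alpha'\alpha''})_{\alpha'}\big)_\alpha
& :\Sym\lin\Sym\lin C,\\[.5ex]
R & \lambda uqvv'.\,u\,(G_{\alpha''})_{\alpha''}\,v\,v'\,c\,q & :\FF(K),\\[.5ex]
\Step & \lambda ycz.\,y\,R\,(\lambda vv'.z)\,\code\square\,\code\square.
\end{array}
\]
These terms are normal. In the first three, each variable is used at most once, so
the stated types are derived without $(m)$ or $(st)$. The first two are closed, and
$R$ is typed in the context $c:\FF(a)$. Applying $(st)$ to this $k$ times gives
$c:\{\FF(a)\}^k\vdash R:\{\FF(K)\}^k$. Instantiating $y:\Tape_k$ at $K$, we obtain
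\[
y:\Tape_k,\ c:\{\FF(a)\}^k,\ z:a\ \vdash\
y\,R\,(\lambda vv'.z)\,\code\square\,\code\square:a.
\]
Abstract $z$ and $c$, generalize $a$, and abstract $y$ to get the type of $\Step$.

For every term $Q$ we have
\[
R\,\code{\alpha''}\,Q\,\code\alpha\,\code{\alpha'}\to^*
c\,\code{\delta(\alpha,\alpha',\alpha'')}\,(Q\,\code{\alpha'}\code{\alpha''}).
\]
The term $\Step\,[\alpha_1\dots\alpha_m]$ reduces to
$\lambda cz.\,R\code{\alpha_1}(\cdots(R\code{\alpha_m}(\lambda vv'.z))\cdots)
\code\square\code\square$, and $m$ uses of this reduction give the claim.
\end{proof}

\subsection{Polynomial soundness and completeness}

\begin{lemma}[\FPTIME\ completeness]\label{lem:complete}
Every function in \FPTIME\ is represented in \STR.
\end{lemma}

\begin{proof}
Let $\phi$ have arity $p\ge1$; a constant is represented by its numeral, which is
typed in the proof of Theorem~\ref{th:sound} below.

\emph{The machine.} Take a deterministic polynomial time machine for $\phi$ with one
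two-way infinite tape. Record its state in the scanned cell. A configuration is then
a sequence over a finite alphabet $\Sigma$, and the next content of a cell is a
function $\delta$ of its left neighbour, itself and its right neighbour. Initially,
cells $1,\dots,\ell$ hold
\[
W=\iota\;\bin(n_1)\,\$\cdots\bin(n_p)\,\$,
\]
where $\iota$ is a blank carrying the initial state and $\$$ is a separator. We may
assume that the machine halts on a blank, with only $\bin(\phi(n_1,\dots,n_p))$ on the
tape, and that its configuration then stays fixed. Let $L$ be $2$ plus the total
length of the $\bin(n_i)$. For a fixed $e\ge1$, the machine has halted by time
$t=L^e$.

At time $j$, all cells outside $1-j,\dots,\ell+j$ hold $\square$. Let $W_j$ be the
content of cells $1-j,\dots,\ell+2t-j$ at time $j$. This window moves one cell to the
left at each step, and the two cells to its left are blank. So
Lemma~\ref{lem:step} gives
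\[
W_0=W\,\square^{2t},\qquad\Step\,[W_j]\to^*[W_{j+1}].
\]
The window of $W_t$ contains every nonblank cell. Hence deleting from $W_t$ the
letters other than $0$ and $1$ leaves the output.

\emph{The program.} Let $\I\equiv\lambda x.x$ and
$\Comp\equiv\lambda fgz.f(gz)$. With input variables $w_1,\dots,w_p$, put
\[
F\circ G\equiv w_1\,\I\,\I\,\Comp\,F\,G,\qquad
\It(F)\equiv F\circ F\circ(w_1FF)\circ\cdots\circ(w_pFF),
\]
with $\circ$ associated to the right. The prefix $w_1\I\I$ only serves to keep the
program in normal form. Let $E_0\equiv s_0$, $E_1\equiv s_1$, and $E_\alpha\equiv\I$
for the other letters. Writing $c_\alpha$ for $c\code\alpha$, define
\begin{align*}
\Init&\equiv\lambda c.\;c_\iota\circ(w_1c_0c_1)\circ c_{\$}\circ\cdots\circ
(w_pc_0c_1)\circ c_{\$}\circ\It^e(c_\square\circ c_\square),\\
\Out&\equiv\lambda u.\,u\,(E_\alpha)_\alpha,\\
M&\equiv\lambda w_1\dots w_p\,s_0s_1.\;\It^e(\Step)\;\Init\;\Out.
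\end{align*}
The term $M$ is closed. It is normal, because $F\circ G$ and $w_iFG$ begin with a
variable and are normal when $F$ and $G$ are.

Substitute $\num{n_i}$ for each $w_i$. Since $\num{n_1}\I\I=_\beta\I$, the term
$F\circ G$ becomes $\beta$-equal to $\lambda z.F(Gz)$. So $\It(F)$ becomes the
$L$-fold iterate of $F$, and $\It^e(F)$ the $t$-fold iterate. Consequently $\Init$
becomes $[W_0]$, and
\[
M\,\num{n_1}\cdots\num{n_p}=_\beta\lambda s_0s_1.\,[W_t]\,\Out
=_\beta\num{\phi(n_1,\dots,n_p)}.
\]

\emph{The type.} We use Lemma~\ref{lem:rules} throughout. Let $\rho$ give the single
type $\WI_{1,1}$ to each $w_i$, the single type $\FF(a)$ to $c$, and the single type
$a\lin a$ to $s_0$ and $s_1$. All typings below are under $\rho\Vdash$.

Suppose $F$ and $G$ have type $A\lin A$. Instantiating $w_i$ at $A$ shows that
$w_iFG$ has type $A\lin A$ too. In particular $w_1\I\I$ has type $C\lin C$ for every
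$C$. Taking for $C$ the type $(A\lin A)\lin(A\lin A)\lin A\lin A$ of $\Comp$, we see
that $F\circ G$, and hence $\It(F)$, have type $A\lin A$.

Each $c_\alpha$ has type $a\lin a$, and therefore so does the body of $\Init$.
Abstracting $c$ and generalizing $a$ gives $\Init:\Tape_k$ for some $k$. For this $k$,
Lemma~\ref{lem:step} gives $\It^e(\Step):\Tape_k\lin\Tape_k$. Next, $\Out$ has type
$\FF(a)$, by a witness of level $0$. So $\It^e(\Step)\,\Init\,\Out$ has type
$a\lin a$. Abstracting $s_1,s_0$ and generalizing $a$ gives a type $\WI_{h,h'}$ with
$h,h'\ge1$. Finally, abstracting the $w_i$ gives
\[
\vdash M:\{\WI_{1,1}\}^{k_1}\lin\cdots\lin\{\WI_{1,1}\}^{k_p}\lin\WI_{h,h'}.
\qedhere
\]
\end{proof}

\begin{theorem}[\FPTIME\ soundness]\label{th:sound}
If $M$ represents $\phi$, then a Turing machine reduces
$M\,\num{n_1}\cdots\num{n_p}$ to its normal form $\num{\phi(n_1,\dots,n_p)}$ in time
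polynomial in the total length of the $\bin(n_i)$.
\end{theorem}

\begin{proof}
Every numeral has every type $\WI_{h,k}$ by a derivation of degree $0$. Indeed, give
each occurrence of $s_0$ its own variable of type $a\lin a$, and add one more by
$(w)$ in case there is none. Merge these variables by $(m)$, and add the remaining
braces by $(m)$ with $n=1$. Do the same for $s_1$, then abstract and generalize.

With $\sigma_i$ as in Definition~\ref{def:rep}, rule $(st)$ now derives
$\vdash\num{n_i}:\sigma_i$ with a degree depending only on $\sigma_i$. Thus
$U\equiv M\,\num{n_1}\cdots\num{n_p}$ has a derivation whose degree $d$ is independent
of the input, while $|U|$ is linear in the length of the input. By
Theorem~\ref{th:bound}, any reduction from $U$ has at most $|U|^{d+1}$ steps and
passes through terms of size at most $|U|^{d+1}$. A Turing machine performs a
$\beta$-step in time polynomial in the size of the term, for instance in de Bruijn
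notation. By the Church--Rosser theorem, the normal form reached is the stated
numeral.
\end{proof}

Lemma~\ref{lem:complete} and Theorem~\ref{th:sound} together give the
characterization.

\begin{corollary}[\FPTIME\ characterization]
A function is represented in \STR\ if and only if it belongs to \FPTIME.
\end{corollary}

\begin{remark}
If $\{\sigma\}$ is read as $!\sigma$, then \STA\ is the fragment of \STR\ in which all
braces enclose a single type. The derivation built in Lemma~\ref{lem:complete} lies
in this fragment. So we also recover the fact that \STA\ and \STR\ represent the same
functions.
\end{remark}

\section{Interpreting vs.\ transforming derivations}\label{sec:compare}

The original proof of the bound shows that a weight on derivations decreases along
reduction. For this it needs copies of derivations, clean derivations, a generation
lemma, a decomposition of derivations with stratified conclusion, permutations of
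rules and the elimination of detours. These lead to a substitution lemma and to
subject reduction, each of which is then proved again with weights. All of this is
replaced here by Lemmas~\ref{lem:arrow} and~\ref{lem:adequacy}. The reason is that a
cost belongs to a term and a type, not to a derivation. Contraction can therefore
use the same argument several times without any derivation being split or renamed.

The original proof of typability inverts the substitution lemma, derives a case of
subject expansion, and rebuilds the derivation along a spine of applications. Here
Lemma~\ref{lem:closures} needs only the inclusions
\eqref{eq:var}--\eqref{eq:abs}, each of which adds rules at the root.

For polynomial completeness, \cite{DR} translates \STA\ into \STR\ and quotes the
simulation of Turing machines in \cite{GR}. Lemmas~\ref{lem:step}
and~\ref{lem:complete} contain the whole simulation. The last step, from the bound to
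Theorem~\ref{th:sound}, is the standard one, as in \cite{DR}.

The syntactic route has merits of its own. It does not quantify over candidates, and
it addresses subject reduction, a separate statement of \cite{DR} that we neither
use nor reprove.

\section{Conclusion}\label{sec:concl}

We have reproved both characterizations given by \STR, with the original bound, from
one interpretation of types and one set of derived rules. The system and the theorem
are due to De Benedetti and Ronchi Della Rocca \cite{DR}. So is the operation
$r\cdot\max$, which they use as the weight of a stratification rule, already in
\cite{DR12}, and which extends the weight of a box in \cite{Lafont}.

Conditions (C1)--(C3) are a numerical form of Girard's reducibility conditions
\cite{GLT}. Dal Lago and Hofmann \cite{DH} attach resource bounds to realizers to
obtain semantic proofs of soundness, for Soft Affine Logic among other systems.
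Brunel \cite{Brunel} develops quantitative reducibility candidates from their work,
and applies them to a soft system. These are the closest antecedents of
Section~\ref{sec:sn}. They use monoids of resources, and bound the time taken by a
given evaluation mechanism. What we add is that, once the rank is fixed, plain
numerical functions suffice, accommodate stratified intersection, and control all
$\beta$-reductions together with the size of all reducts.

The cases of Lemma~\ref{lem:closures} follow the transitions of Krivine's machine
\cite{Krivine}. De Carvalho \cite{deCarvalho} relates the runs of that machine to
non-idempotent intersection typings, for head and weak normalization, and uses a
similar lexicographic induction. We adapt the idea to strong normalization and to
stratified contexts, where \cite{DR} follows the method of \cite{RSSX}.

Iterating a transition function under a polynomial clock is the usual way to prove
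soft systems complete \cite{Lafont,MT,GR}. Reading a machine as a cellular automaton,
and shifting the window so that information flows one way, are folklore. Finite
transducers on Church-encoded words are studied in a linear setting by Nguy\^en,
No\^us and Pradic \cite{NNP}, and Lemma~\ref{lem:step} is a simple instance of that
style of programming.

\end{document}
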